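\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Large least non-residues for squarefree moduli over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Bach and Huelsbergen \cite{BH} conjectured that $(\mathbb Z/n\mathbb Z)^\times$ is generated by integers of size $O(\log n\log\log n)$. We show that the analogous statement for $\Fq[T]$ is false for every $q$. It remains false if one allows any fixed power of $\log\log$ and considers only squarefree moduli, so that wild ramification plays no role. The obstruction is a character whose order can be any prescribed integer $r\geq 2$ prime to $q$. The character is imprimitive, and we do not settle the corresponding question for primitive characters.

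The results are stated in Sections~\ref{s1} and~\ref{s2}, and Section~\ref{s3} compares them with the probabilistic model and with earlier constructions. The proof of the main result occupies the last three sections.

\section{Introduction}\label{s1}

We fix a finite field $\Fq$ and put $R=\Fq[T]$. A \emph{prime} is a monic irreducible polynomial, and the norm of a non-zero $A\in R$ is $|A|=q^{\deg A}$. Dirichlet characters modulo a monic polynomial $Q$ are extended by $0$ to the polynomials that are not prime to $Q$.

For a non-principal character $\chi$ modulo $Q$, let $n(\chi)$ be the least degree of a polynomial $A$ with $\chi(A)\notin\{0,1\}$. Let $G(Q)$ be the least $n\geq 0$ such that $(R/Q)^\times$ is generated by the polynomials of degree at most $n$ that are prime to $Q$. By duality, if this group is non-trivial, then $G(Q)$ is the maximum of the $n(\chi)$. In the analogy with $\mathbb Z$, the number $q^{G(Q)}$ corresponds to the size of the generators, and $\deg Q$ corresponds to $\log n$.

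We first recall the upper bound that follows from the Riemann hypothesis. It is the analogue of the conditional bounds of Ankeny \cite{Ank} and Bach \cite{Bach}, and we use it only for comparison.

\begin{thm}[Weil; see \cite{Rosen, Wan}]
For every non-constant monic $Q\in R$,
\[
G(Q)\leq 2\log_q\deg Q+1 .
\]
\end{thm}

The analogue of the conjecture of \cite{BH} is the much stronger estimate
\begin{equation}\label{conj}
G(Q)\leq \log_q\deg Q+\log_q\log_q\deg Q+O_q(1).
\end{equation}
The lower bounds that we know of in the literature are modelled on Montgomery's $\Omega$-theorem \cite[Chapter~13]{Mont}, and they stop at the right-hand side of \eqref{conj} (see Section~\ref{s3}).

For $0<\varepsilon<1$ and real $m>1$ we put
\[
j_\varepsilon(m)=(\sqrt2-\varepsilon)\sqrt{\frac{m}{\log_q m}} .
\]
Our main result is the following.

\begin{prop}\label{main}
Let $r\geq 2$ be prime to $q$, and let $0<\varepsilon<1$. For every sufficiently large integer $m$ there are a squarefree monic polynomial $F$ and a primitive character $\chi$ modulo $F$, of order $r$ and trivial on $\Fq^\times$, with the following properties.
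\begin{itemize}
\item[a)] We have $\deg F\leq q^m$, and every prime factor of $F$ has degree at least $2m$.
\item[b)] We have $\chi(P)=1$ for every prime $P$ with
\[
m\leq \deg P\leq m+j_\varepsilon(m).
\]
\item[c)] Let $Q$ be the product of $F$ and of all primes of degree less than $m$. Then $Q$ is squarefree, $\deg Q<2q^m$, and the character $\chi_Q$ modulo $Q$ induced by $\chi$ satisfies
\[
G(Q)\geq n(\chi_Q)>m+j_\varepsilon(m).
\]
\end{itemize}
In particular \eqref{conj} fails for squarefree moduli, even if $\log_q\log_q\deg Q$ is multiplied by an arbitrary constant.
\end{prop}

The proof begins in Section~\ref{s4}.

\begin{rem}
Take $m=\lfloor\log_q D\rfloor-1$. We obtain, for every large $D$, a squarefree $Q$ of degree at most $D$ such that every generating set of $(R/Q)^\times$ contains a polynomial of norm at least
\[
D\,\exp\Bigl((\sqrt2-o(1))\,\log q\,\sqrt{\log D/\log\log D}\Bigr).
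\]
The conjecture predicts $O(D\log D)$, and the Riemann hypothesis gives $O(D^2)$.
\end{rem}

\begin{rem}\label{limits}
We have no control over $\chi$ at the primes of degree less than $m$. This is why they are put into the modulus in c), as the definition of $G(Q)$ permits. Consequently the proposition does not decide whether the bound \eqref{conj} holds for $n(\chi)$ when $\chi$ is primitive, nor whether it holds for $G(Q)$ when $Q$ is prime. It also says nothing about the conjecture over $\mathbb Z$.
\end{rem}

\section{The case of real characters}\label{s2}

Suppose that $q$ is odd and take $r=2$. We can then avoid putting the small primes into the modulus by using a second quadratic character. The result is a lower bound for the least prime with a given Frobenius in a tame abelian extension of degree $4$.

\begin{cor}\label{biquad}
Let $q$ be odd and $0<\varepsilon<1$. For every sufficiently large $m$ there are squarefree monic polynomials $F_1,F_2$ of degree at most $q^m$ such that:
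\begin{itemize}
\item[a)] the field $\Fq(T)(\sqrt{F_1},\sqrt{F_2})$ has degree $4$ over $\Fq(T)$, has constant field $\Fq$, and is unramified at every prime of $R$ of degree less than $m$;
\item[b)] every prime $P$ with $\bigl(\frac{F_1}{P}\bigr)=\bigl(\frac{F_2}{P}\bigr)=-1$ has degree greater than $m+j_\varepsilon(m)$.
\end{itemize}
\end{cor}

\begin{proof}
Let $F_1=F$ and $\chi$ be given by Proposition~\ref{main} with $r=2$. The only primitive real character modulo the squarefree polynomial $F$ is the Jacobi symbol $\bigl(\frac{\cdot}{F}\bigr)$, so this is $\chi$. Since $\chi$ is non-principal and trivial on $\Fq^\times$, the degree of $F$ is positive and even. Quadratic reciprocity \cite[Chapter~3]{Rosen} then gives $\bigl(\frac{F_1}{P}\bigr)=\chi(P)$ for every prime $P$.

Let $V$ be the product of the primes of degree less than $m$. The primes of degree $k$ divide $T^{q^k}-T$, so
\begin{equation}\label{degV}
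\deg V\leq q+q^2+\dots+q^{m-1}<q^m .
\end{equation}
Choose $\delta\in\{0,1\}$ so that $1+T^\delta V$ has odd degree, and write $1+T^\delta V=F_2H^2$ with $F_2$ squarefree and monic. Then $\deg F_2$ is odd and at most $q^m$, and $F_2$ is a non-zero square modulo every prime of degree less than $m$. Together with Proposition~\ref{main}~b), this proves b).

The polynomial $F_1$ is squarefree and non-constant, and both $F_2$ and $F_1F_2$ have odd degree. Hence none of these three polynomials is a square in $\overline{\F}_q(T)$. No prime of degree less than $m$ divides $F_1F_2$, and a) follows.
\end{proof}

\begin{rem}
By a) and the Chebotarev theorem, the primes in b) have density $1/4$.
\end{rem}

\section{Relation with the probabilistic model and with Stepanov's polynomials}\label{s3}

Nothing in this section is used in the proofs.

The heuristic behind \eqref{conj} treats the values $\chi(P)$ as independent random roots of unity. There are $q^{O(q^m)}$ characters whose modulus has degree at most $q^m$, and about $q^k/k$ primes of degree $k$. The model therefore predicts that no non-principal character among them equals $1$ at all primes of degree $k$, once $k$ exceeds $m+\log_q m$ by a large constant.

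Up to this threshold, such characters exist by counting. For instance, let $q$ be odd and let $n=m+\log_q m-C$, with $C$ a large constant. There are then more primes of degree $\lfloor q^m/2\rfloor$ than there are ways to assign signs to the primes of degree at most $n$. So two of them, $P_1$ and $P_2$, have the same Legendre symbols at all those primes, and the Jacobi symbol modulo $P_1P_2$ equals $1$ there. Prescribing the values at small primes is also the method of \cite{Mont} over $\mathbb Z$. For related $\Omega$-results over $\Fq[T]$, see Lumley \cite{Lum} and Akbary and Baril Boudreau \cite{AB}.

It is known that the model can fail in an isolated degree. Stepanov \cite{Step} used polynomials such as
\[
(T+T^{q^a})(T+T^{q^b}),\qquad a+b=k,
\]
whose two factors take conjugate values at each point of $\F_{q^k}$, to produce large quadratic character sums over that field. Our construction starts from this identity.

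One exceptional degree does not contradict \eqref{conj}. For that, a single character of conductor degree at most $q^m$ has to be trivial on a run of consecutive degrees much longer than $\log m$. Multiplying the characters that work in the individual degrees does not achieve this, since each of them is uncontrolled in the other degrees. We use instead a product indexed by all orderings of a finite set, whose factors can be matched in pairs in a different way for each degree of the run. The signs are those of the standard polynomial of Amitsur and Levitzki \cite{AL}.

\section{Additive polynomials attached to an ordering}\label{s4}

Let $w=(\lambda_1,\dots,\lambda_s)$ be a finite sequence of positive integers, possibly empty. We put $\|w\|=\lambda_1+\dots+\lambda_s$ and
\[
\ell_w(T)=T+T^{q^{\lambda_1}}+T^{q^{\lambda_1+\lambda_2}}+\dots+T^{q^{\lambda_1+\dots+\lambda_s}}\in R .
\]
This polynomial is monic of degree $q^{\|w\|}$, its derivative is $1$, and it determines $w$. If $u,v$ are two such sequences and $\lambda\geq 1$, we write $(u,\lambda,v)$ for the concatenation. Then
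\begin{equation}\label{concat}
\ell_{(u,\lambda,v)}=\ell_u+\ell_v^{\,q^{\|u\|+\lambda}} .
\end{equation}

\begin{lem}\label{rotation}
Let $k=\|u\|+\|v\|+2\lambda$. For every $x\in\F_{q^k}$,
\[
\ell_{(u,\lambda,v)}(x)=\ell_{(v,\lambda,u)}\bigl(x^{q^{\|u\|+\lambda}}\bigr).
\]
\end{lem}

\begin{proof}
The coefficients lie in $\Fq$, so the right-hand side is the $q^{\|u\|+\lambda}$-th power of $\ell_{(v,\lambda,u)}(x)$. By \eqref{concat} it equals
\[
\ell_v(x)^{q^{\|u\|+\lambda}}+\ell_u(x)^{q^k}.
\]
Since $\ell_u(x)\in\F_{q^k}$, this is the left-hand side, again by \eqref{concat}.
\end{proof}

From now on $\Lambda$ is a set of $s$ distinct positive integers, where $s\geq 2$ is \emph{even}. We denote by $S$ the sum of its elements, by $b$ its least element, and by $W$ the set of its $s!$ orderings. Thus $\|w\|=S$ for all $w\in W$. Let $w_0$ be the increasing ordering, and let $\sgn(w)$ be the sign of $w$ relative to $w_0$.

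Given $\lambda\in\Lambda$, every $w\in W$ can be written uniquely as $(u,\lambda,v)$, and we put $\iota_\lambda(w)=(v,\lambda,u)$.

\begin{lem}\label{involution}
For each $\lambda\in\Lambda$, the map $\iota_\lambda$ is an involution of $W$ that reverses the sign.
\end{lem}

\begin{proof}
It is clearly an involution. If $u$ has $i$ terms and $v$ has $j$ terms, then $\iota_\lambda$ reverses the relative order of exactly $ij+i+j$ pairs. Now $i+j=s-1$ is odd, so $ij$ is even and $ij+i+j$ is odd.
\end{proof}

\section{An alternating product of norms}\label{s5}

Let $\pi$ be a prime of degree $d$, and let $\theta\in\F_{q^d}$ be one of its roots. For $w\in W$ put
\[
Z_w=\{\alpha\in\overline{\F}_q:\ \ell_w(\alpha)=\theta\}.
\]
Since $\ell_w'=1$, this set has $q^S$ elements. It is stable under $\alpha\mapsto\alpha^{q^d}$.

Let $F^*$ be the product of the distinct primes that divide $\prod_{w\in W}\pi(\ell_w(T))$. It is squarefree, it vanishes on every $Z_w$, and
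\begin{equation}\label{degF}
\deg F^*\leq s!\,d\,q^S .
\end{equation}
If $\alpha$ is a root of $F^*$, then $\Fq(\alpha)$ contains a root of $\pi$. Hence \emph{the degree of every prime factor of $F^*$ is a multiple of $d$}.

For $A\in R$ prime to $F^*$ we define
\[
N_w(A)=\prod_{\alpha\in Z_w}A(\alpha)\in\F_{q^d}^\times,
\qquad
\Theta(A)=\prod_{w\in W}N_w(A)^{\sgn(w)} .
\]
These quantities are multiplicative in $A$ and depend only on $A$ modulo $F^*$. We thus have a homomorphism
\[
\Theta:(R/F^*)^\times\longrightarrow\F_{q^d}^\times .
\]
It is trivial on $\Fq^\times$, because the sets $Z_w$ all have the same size and the signs sum to zero.

\begin{lem}\label{trivial}
Let $\lambda\in\Lambda$, and let $P$ be a prime of degree $S+\lambda$ that does not divide $F^*$. Then $\Theta(P)=1$.
\end{lem}

\begin{proof}
Put $k=S+\lambda$, and let $X\subset\F_{q^k}$ be the set of roots of $P$. The polynomials $P$ and $\ell_w-\theta$ are monic and separable, so
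\begin{equation}\label{recip}
N_w(P)=\prod_{\alpha\in Z_w}\prod_{x\in X}(\alpha-x)
=(-1)^{kq^S}\prod_{x\in X}\bigl(\ell_w(x)-\theta\bigr).
\end{equation}
Write $w=(u,\lambda,v)$. Then $k=\|u\|+\|v\|+2\lambda$, so Lemma~\ref{rotation} applies to every $x\in X$. As $x\mapsto x^{q^{\|u\|+\lambda}}$ permutes $X$, we deduce from \eqref{recip} that $N_w(P)=N_{\iota_\lambda(w)}(P)$. By Lemma~\ref{involution}, the factors of $\Theta(P)$ cancel in pairs.
\end{proof}

We must also check that this cancellation does not take place for every $A$.

\begin{lem}\label{onto}
If $s!\,d\leq q^b$, then $\Theta$ is surjective.
\end{lem}

\begin{proof}
Let $w\neq w_0$. The polynomial $\ell_w-\ell_{w_0}$ is non-zero and has no constant term, so it is non-constant. Its degree is at most $q^{S-b}$, because the leading terms cancel and every proper partial sum of an ordering is at most $S-b$.

Suppose that $\alpha\in Z_{w_0}$ is a root of $\pi(\ell_w(T))$. Then $(\ell_w-\ell_{w_0})(\alpha)=\theta'-\theta$ for one of the $d$ roots $\theta'$ of $\pi$. So there are at most $d\,q^{S-b}$ such $\alpha$ for each $w\neq w_0$. Since
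\[
(s!-1)\,d\,q^{S-b}<q^S=\#Z_{w_0},
\]
some $\alpha_0\in Z_{w_0}$ is a root of none of the polynomials $\pi(\ell_w(T))$ with $w\neq w_0$.

Let $P_0$ be the minimal polynomial of $\alpha_0$ over $\Fq$. It divides $F^*$. The polynomials $\pi(\ell_w(T))$ have coefficients in $\Fq$, so no root of $P_0$ lies in any $Z_w$ with $w\neq w_0$. Moreover $\ell_{w_0}(\alpha_0^{q^i})=\theta^{q^i}$, which equals $\theta$ exactly when $d$ divides $i$. The roots of $P_0$ in $Z_{w_0}$ are therefore the conjugates of $\alpha_0$ over $\F_{q^d}$.

It follows that, for $A$ prime to $P_0$ and congruent to $1$ modulo $F^*/P_0$,
\[
\Theta(A)=\mathrm N_{\Fq(\alpha_0)/\F_{q^d}}\bigl(A(\alpha_0)\bigr).
\]
By the Chinese remainder theorem, $A(\alpha_0)$ can be any element of $\Fq(\alpha_0)^\times$. The norm map of an extension of finite fields is surjective, and the lemma follows.
\end{proof}

\section{Choice of the parameters}\label{s6}

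We now prove Proposition~\ref{main}. The quantities $q$, $r$ and $\varepsilon$ are fixed, and $m$ tends to infinity.

Let $d$ be the least integer $d\geq 2m$ such that $r$ divides $q^d-1$. It exists because $r$ is prime to $q$, and $d\leq 3m$ for large $m$. Let $J$ be the least odd integer greater than $j_\varepsilon(m)$, and put
\[
s=J+1,\qquad b=\lceil\log_q(s!\,d)\rceil,\qquad c=m-(J+1)b-\frac{J(J-1)}2 .
\]
We have $\log_q s=(\frac12+o(1))\log_q m$, and hence
\[
b\leq s\log_q s+\log_q(3m)+1=\bigl(\tfrac12+o(1)\bigr)J\log_q m .
\]
Consequently
\[
(J+2)b+\frac{J(J+1)}2\leq\bigl(\tfrac12+o(1)\bigr)J^2\log_q m
=\Bigl(\frac{(\sqrt2-\varepsilon)^2}{2}+o(1)\Bigr)m .
\]
For large $m$ the left-hand side is thus at most $m$, which says exactly that $c\geq b+J$. We may also assume that $J\leq m$.

We apply the constructions of Sections~\ref{s4} and~\ref{s5} to any prime $\pi$ of degree $d$ and to the set
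\[
\Lambda=\{b,\,b+1,\,\dots,\,b+J-1\}\cup\{c\}.
\]
This set has $s$ elements, $s$ is even, and its least element is $b$. The sum of its elements is
\[
S=Jb+\frac{J(J-1)}2+c=m-b .
\]
By the choice of $b$ we have $s!\,d\leq q^b$. Hence $\Theta$ is surjective by Lemma~\ref{onto}, and $\deg F^*\leq q^m$ by \eqref{degF}.

Let $\omega$ be a character of order $r$ of the cyclic group $\F_{q^d}^\times$. Then $\omega\circ\Theta$ is a character modulo $F^*$ of order $r$, trivial on $\Fq^\times$. Let $\chi$ be the primitive character that induces it, and let $F$ be the conductor of $\chi$. Since $F$ divides $F^*$, it is squarefree of degree at most $q^m$, and its prime factors have degree at least $d\geq 2m$. This proves a).

Let $P$ be a prime with $m\leq\deg P\leq m+j_\varepsilon(m)$. Then $\deg P=m+i$ with $0\leq i\leq J-1$, so that $\deg P=S+\lambda$ with $\lambda=b+i\in\Lambda$. As $\deg P<2m\leq d$, the prime $P$ does not divide $F^*$. Lemma~\ref{trivial} gives $\Theta(P)=1$, which proves b).

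Finally let $Q=FV$, where $V$ is the product of the primes of degree less than $m$. It is squarefree by a). The estimate \eqref{degV} holds for every $q$, so $\deg Q<2q^m$. Let $A$ be prime to $Q$ with $\deg A\leq m+j_\varepsilon(m)$. Then $A$ is a non-zero constant times a product of primes whose degrees lie in the range of b), and so $\chi_Q(A)=1$. Since $\chi_Q$ is non-principal, we conclude that
\[
G(Q)\geq n(\chi_Q)>m+j_\varepsilon(m),
\]
which is c). The last assertion of the proposition follows, because $\log_q\deg Q\leq m+1$ while $j_\varepsilon(m)/\log m$ tends to infinity. \qed

\begin{rem}
For odd $q$ the construction also gives explicit hyperelliptic curves. With the above parameters, the equation
\[
y^2=\prod_{w\in W}\pi(\ell_w(x))
\]
has two solutions $y\in\F_{q^k}$ for every $x\in\F_{q^k}$ and every $k$ with $m\leq k<m+J$. Indeed, the factors on the right are non-zero because $k<d$, and Lemmas~\ref{rotation} and~\ref{involution} arrange them in pairs of conjugate elements of $\F_{q^k}$. The right-hand side is nevertheless not a square in $\overline{\F}_q[x]$, since the element $\alpha_0$ in the proof of Lemma~\ref{onto} is a simple root.
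\end{rem}

\end{document}
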